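\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An embedding with negatively curved complement]
{An embedding of $\CC^{n-1}$ in $\CC^n$ with negatively curved complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed complex hypersurface in $\CC^n$, $n\geq2$, and let $E$
be a compact convex set disjoint from $X$. We construct a Fatou-Bieberbach
domain $\Omega$ which contains $X$ and misses $E$, such that $\Omega-X$ has a
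complete K\"ahler metric with negative holomorphic bisectional curvature and
holomorphic sectional curvature at most $-1$. When $n=2$, we also arrange
that bounded holomorphic functions separate the points of a covering of
$\Omega-X$ and define a complete metric on it. In particular, the complement
of a properly embedded copy of $\CC$ in $\CC^2$ can have all of these
properties.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The question behind this paper is how strongly hyperbolic the complement of
a properly embedded copy of $\CC^{n-1}$ in $\CC^n$ can be.

A polynomially embedded line in $\CC^2$ can be straightened
\cite{am,suzuki}, so its complement is $\CC\times\CC^*$. Forstneri\v c,
Globevnik and Rosay \cite{fgr} found holomorphic embeddings which cannot be
straightened. Buzzard and Forn\ae ss \cite{bf} then proved that every closed
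curve $X\subseteq\CC^2$ lies in a Fatou-Bieberbach domain $\Omega$ for which
$\Omega-X$ is Kobayashi hyperbolic, and that $\Omega$ can be made to miss a
given closed ball disjoint from $X$. Versions in higher dimensions are due
to Forstneri\v c \cite{f1} and to Borell and Kutzschebauch \cite{bk}; see
also \cite{kl}. The complements in \cite{bk} are hyperbolic in the sense of
Eisenman, which for a hypersurface means Kobayashi hyperbolic.

There are two classical reasons for the hyperbolicity of $\CC-\{0,1\}$: it
has a complete metric of curvature at most $-1$, and it has a covering with
many bounded holomorphic functions. The constructions above rest on normal
families and provide neither. We show that both are available.

\begin{theo}\label{thm:curv}
For each $n\geq2$ there is a proper holomorphic embedding
$\Phi:\CC^{n-1}\ra\CC^n$ such that $\CC^n-\Phi(\CC^{n-1})$ has a complete
K\"ahler metric with negative holomorphic bisectional curvature and with
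holomorphic sectional curvature at most $-1$.
\end{theo}

The uniform bound is the essential point, since $\CC^n$ itself has complete
K\"ahler metrics of negative curvature \cite{ses}.
Theorem~\ref{thm:curv} is a special case of theorem~\ref{thm:main}, which
applies to every hypersurface and contains the theorem of Buzzard and
Forn\ae ss just quoted. Here are two further consequences.

\begin{theo}\label{thm:cara}
For $n=2$ the embedding in theorem~\ref{thm:curv} can be chosen so that
bounded holomorphic functions separate the points of a Galois covering of
$\CC^2-\Phi(\CC)$.
\end{theo}

\begin{theo}\label{thm:iff}
Let $X\neq\CC^n$ be a closed subvariety of $\CC^n$, $n\geq2$. There is a
domain $\Omega$ with $X\subseteq\Omega\subseteq\CC^n$, biholomorphic to
$\CC^n$, such that $\Omega-X$ is complete Kobayashi hyperbolic, if and only
if $X$ is nonempty and of pure codimension one.
\end{theo}

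The property in theorem~\ref{thm:cara} is called C-hyperbolicity. Dethloff
and Zaidenberg \cite{dz} studied it for complements of projective plane
curves, where it forces the curve to have singularities worse than nodes.

From \cite{bf} we take the general plan: $\Phi$ is a limit of automorphisms,
each of which brings distant pieces of $X$ close to prescribed obstacles.
The new work is to choose the obstacles so that a K\"ahler potential, or a
bounded multivalued function, can be continued from one ball to the next.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Controlling the curvature of a potential}

We begin by writing the curvature conditions in a form which behaves well
under sums and holomorphic maps. We then construct the potentials needed
later.

We write $\BB(r)$ and $\Delta(r)$ for the open ball and disk of radius $r$
about $0$, and omit $r$ when $r=1$. A \emph{hypersurface} $X$ is a nonempty
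closed subvariety of $\CC^n$, $n\geq2$, of pure codimension one, and $f$
denotes an entire function generating its ideal. ``Near a set'' means on a
neighborhood of that set.

For a smooth real function $\ph$ and a holomorphic map germ
$\gamma(\zeta_1,\zeta_2)$ at $0$, put
$$
\cB\ph=\partial_1\partial_2\bar\partial_1\bar\partial_2(\ph\circ\gamma)(0),
\qquad
\cN=\cN(\gamma)=\|\gamma_1\|^2\|\gamma_2\|^2+\|\gamma_{12}\|^2,
$$
where the subscripts on $\gamma$ denote derivatives at $0$. For a germ
$\gamma(\zeta)$ of one variable, put
$\ph_{i,j}=\partial^i\bar\partial^j(\ph\circ\gamma)(0)$, $0\leq i,j\leq2$.
We identify such a germ with $\gamma(\zeta_1+\zeta_2)$, so that
$\cB\ph=\ph_{2,2}$ and $\cN=\|\gamma'\|^4+\|\gamma''\|^2$. An inequality
among these quantities holds on a set if it holds for all germs with
$\gamma(0)$ in the set. The chain rule gives, for $i+j>0$,
\begin{equation}\label{chain}
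|\cB\ph|\leq C\cN,\quad
|\partial_1\partial_2(\ph\circ\gamma)(0)|\leq C\cN^{1/2},\quad
|\ph_{i,j}|\leq C\cN^{(i+j)/4},
\end{equation}
where $C$ is a fixed multiple of the largest derivative of $\ph$ of order
$1$ to $4$ at $\gamma(0)$.

We say that $\ph$ has \emph{type $c$}, where $c>0$, if
$$
\cB\ph\geq0\qquad\text{and}\qquad \ph_{1,1}^2\leq c\,\ph_{2,2}.
$$
For $\gamma=z+\zeta_1\zeta_2v$, the number $\cB\ph$ is the Levi form of
$\ph$ on $v$, so such a function is plurisubharmonic. If the Levi form is a
metric, with curvature tensor $R$, and $\gamma$ is linear in normal
coordinates, then
\begin{equation}\label{curv}
\cB\ph=-R(\gamma_1,\bar\gamma_1,\gamma_2,\bar\gamma_2).
\end{equation}
Thus type $c$ implies that the holomorphic sectional curvature
$R(v,\bar v,v,\bar v)/|v|^4$ is at most $-1/c$. Part (b) below is the
familiar rule for sums of metrics \cite{gr,wu}.

\begin{lem}\label{lem:type}
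{\rm(a)} Type $c$ is preserved by composition with holomorphic maps and by
addition of pluriharmonic functions.

{\rm(b)} If $\ph,\psi$ have types $c,d$ and $s,t>0$, then $s\ph+t\psi$ has
type $sc+td$.

{\rm(c)} If $\ph$ has type $c$ at a point and $|\cB\psi|\leq\frac12\cB\ph$
there, then $\ph+\psi$ has type $5c$ at that point.
\end{lem}

\begin{proof}
Part (a) is clear, and (b) follows from the Cauchy-Schwarz inequality. In
(c) the hypothesis also compares the Levi forms, so
$(\ph+\psi)_{1,1}^2\leq\frac94c\,\ph_{2,2}\leq\frac92c\,(\ph+\psi)_{2,2}$.
\end{proof}

Our model is $p(z)=-\log(1-\|z\|^2)$ on the unit ball of any dimension. At
the origin, $\cB p=\cN+|\langle\gamma_1,\gamma_2\rangle|^2$. If $T_a$ is the
usual involution of the ball exchanging $0$ and $a$, then
\begin{equation}\label{moebius}
p\circ T_a=p+p(a)+\log|1-\langle z,a\rangle|^2 .
\end{equation}
Hence $p$ has type $1/2$, and $\cB p$ is comparable to $\cN$ on compact
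subsets of the ball. The derivatives of \eqref{moebius} of each positive
order at $0$ are bounded independently of $a$. By \eqref{chain}, on the whole
ball we have
\begin{equation}\label{pcontrol}
|p_{i,j}|\leq Cp_{2,2}^{(i+j)/4}\qquad(i+j>0).
\end{equation}
Also, $T_a-a\ra0$ locally uniformly as $\|a\|\ra1$. In dimension one this
difference is $O(1-|a|)$, which gives
\begin{equation}\label{blowup}
\cN(\gamma)\leq C(1-|\gamma(0)|)^2\,\cB p\qquad\text{on }\Delta.
\end{equation}

Let $U$ be open. A smooth function on $U-X$ is \emph{conical along $X$} if
near each point of $U\cap X$ it equals $F(z,f^{1/m})$, for some smooth $F$,
some integer $m\geq1$, and every determination of the root. This is a local
condition, independent of coordinates and of the choice of $f$. Conditions
imposed on such a function on or near a set are understood to hold off $X$.
Let $\mu_k$ be the set of $k$th roots of unity.

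\begin{lem}\label{lem:line}
For $k\geq3$ there is a Galois branched covering $\pi_k:\Delta\ra\CC$, of
order two over $\mu_k$ and unbranched elsewhere, with $\pi_k(0)=0$ and
$\pi_k'(0)>0$. There is a function $u_k$ of type $1/2$ on $\CC-\mu_k$,
conical along $\mu_k$. As $k\ra\infty$, we have $\pi_k\ra I$ and $u_k\ra p$
in $C^\infty(\Delta)$.
\end{lem}

\begin{proof}
Take a hyperbolic triangle with angles $\pi/k,\pi/2,0$, whose vertices are
$0$, a positive number, and $e^{i\pi/k}$. Map it conformally onto the sector
$0<\arg w<\pi/k$, sending the vertices to $0,1,\infty$. Repeated reflection
gives $\pi_k$. It maps a regular ideal $k$-gon conformally onto the plane
slit along $\{w^k\geq1\}$. Both domains converge to $\Delta$ in the sense of
kernels, so $\pi_k\ra I$ by Carath\'eodory's theorem.

The function $p-\log|\pi_k'|$ is invariant under the covering group, so
$$
u_k\circ\pi_k=p+\tfrac12\log\left|(\pi_k^k-1)/(\pi_k')^2\right|
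$$
defines $u_k$. The quotient is holomorphic, has no zeros, and tends to $-1$.
Near $\omega\in\mu_k$, an inverse of $\pi_k$ is a holomorphic function of
$(w-\omega)^{1/2}$. The assertions follow.
\end{proof}

The next lemma is the analogue for the ball. We cut off $p$ near the sphere
and repair the curvature by means of many hyperplanes.

\begin{lem}\label{lem:ball}
Let $r<1$. Then $p$ can be approximated in $C^\infty(\BB(r))$ by functions
$\rho$ of the following kind. There is a finite union $Y$ of affine
hyperplanes, disjoint from $\ol{\BB(r)}$, such that $\rho$ has type $1$ on
$\CC^n-Y$ and is conical along the regular part of $Y$.
\end{lem}

\begin{proof}
Fix $r<r_1<r_2<1$, and a smooth $\chi$ with compact support in $\BB$ which
equals $1$ on $\BB(r_2)$. For $J\geq4$ let
$$
v(w)=\frac1J\sum_{j=1}^Ju_k(w/t_j),\qquad t_j=r_1+2j/J .
$$
This has type $1/2$, and each of its derivatives is bounded on $\Delta(r)$
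independently of $J$ and $k$. If $r_1\leq|w|\leq1$, then
$2/J\leq t_j-|w|\leq4/J$ for some $j$. Apply \eqref{blowup} and
lemma~\ref{lem:line} to this term. If $k$ is large, depending on $J$, we get
$\cB v\geq\kappa J\cN$ on this annulus, with $\kappa>0$ independent of $J$.

For $z$ in the shell $r_2\leq\|z\|\leq1$, choose $2n-1$ linear forms $\ell$
of norm one with $|\ell(z)|>r_1$, any $n$ of which are independent. Given two
nonzero vectors, one of these forms vanishes on neither. Hence
$\sum\cN(\ell\circ\gamma)$ is at least a positive multiple of $\cN(\gamma)$.
By compactness there are a finite set $\Lambda$ of forms and $\kappa'>0$,
both independent of $J$, such that
$\cB(\sum_{\ell\in\Lambda}v\circ\ell)\geq\kappa'J\cN$ on the shell. Put
$$
\rho=\chi p+\eps\sum_{\ell\in\Lambda}v\circ\ell ,
$$
choosing first $\eps$ small, then $J$ large, then $k$ large. By
\eqref{chain} and lemma~\ref{lem:type}(c), $\rho$ has type
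$5\eps|\Lambda|/2$ on the shell. Elsewhere it has type
$(1+\eps|\Lambda|)/2$. Take for $Y$ the union of the sets
$\{\ell\in t_j\mu_k\}$.
\end{proof}

A hyperplane carries no metric of holomorphic sectional curvature at most
$-1$. To continue a potential along $X$, we therefore make it constant on
$X$. This can be done with an arbitrarily small loss in the type.

\begin{lem}\label{lem:flat}
Let $K\subseteq\BB(R)$ be compact, let $\ph$ be conical along $X$ and of type
$c$ near $K$, and let $c'>c$. Then $\ph$ can be approximated in
$C^\infty(\operatorname{int}K-X)$ by functions which are conical along $X$
near $\ol{\BB(R)}$ and have type $c'$ near $K\cup(X\cap\ol{\BB(R)})$.
\end{lem}

\begin{proof}
Scale $f$ so that $|f|<1$ on $\ol{\BB(R)}$. By a partition of unity we may
assume that $\ph=F(y)$ on all of $\CC^n-X$, where $y=(z,f^{1/m})$ and $F$ is
smooth on $\CC^{n+1}$. Fix $\delta>0$ with $\delta\|(1,y)\|<1/2$ over
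$\ol{\BB(R)}$. For small $\eps>0$ put
$$
\psi=F(y)+\eps p(\delta y)+A .
$$
Near $K$ this has type $c+\eps/2$, and $\cB\psi$ is at least a positive
multiple of $\cN(y\circ\gamma)$. Apply \eqref{chain} in the variable $y$. If
the constant $A$ is large, then near $K$ we have $\psi>0$ and
\begin{equation}\label{psicontrol}
|\partial_1\partial_2(\psi\circ\gamma)(0)|^2\leq\psi\,\cB\psi,\qquad
|\psi_{i,j}|\leq C\psi_{2,2}^{(i+j)/4}\quad(0\leq i,j\leq2).
\end{equation}
For $r<1$ close to $1$ and a positive integer $l$, put
$$
s=rf^{1/l},\quad x=s\cdot(1,y),\quad\eta=1/p(r),\quad
\chi=\eta p(s),\quad\rho=\eps p(s),
$$
so that $0<\chi<1$. Our approximation will be, up to a constant,
$$
\ph'=\rho+\chi^4\psi+\eps p(\delta x).
$$
This function is single valued and conical along $X$.

We first check that $\cB(\chi^4\psi)\geq0$ near $K$. Since $\chi^4$ is a
power series in $|s|^2$ with nonnegative coefficients, it is enough to treat
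$|h|^2(\psi\circ\gamma)$, where $h(\zeta_1,\zeta_2)$ is holomorphic and
$h(0)=1$. Put
$\tilde\gamma=\gamma(\zeta_1+h_2\zeta_1\zeta_2,\zeta_2+h_1\zeta_1\zeta_2)$
and $\tilde\psi=\psi\circ\tilde\gamma$. At $0$, Leibniz's rule gives
$$
\partial_1\partial_2\bar\partial_1\bar\partial_2
\bigl(|h|^2(\psi\circ\gamma)\bigr)
=\partial_1\partial_2\bar\partial_1\bar\partial_2\tilde\psi
+2\operatorname{Re}\bigl(\ol{h_{12}}\,\partial_1\partial_2\tilde\psi\bigr)
+|h_{12}|^2\tilde\psi .
$$
This is nonnegative by the first inequality in \eqref{psicontrol}.

Next put $Q=\rho_{2,2}+\chi^4\psi_{2,2}$. The constants in this paragraph do
not depend on $r$ or $l$. By \eqref{pcontrol}, for $i+j>0$,
$$
|(\chi^4)_{i,j}|\leq C\eta\,\chi^{4-i-j}\rho_{2,2}^{(i+j)/4}.
$$
With \eqref{psicontrol}, this gives
$|(\chi^4)_{i,j}\psi_{k-i,k-j}|\leq C\eta Q^{k/2}$ for $k=1,2$. Hence near
$K$,
\begin{align*}
(\rho+\chi^4\psi)_{2,2}&\geq(1-C\eta)Q,\\
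|(\rho+\chi^4\psi)_{1,1}|
&\leq\rho_{1,1}+\chi^4\psi_{1,1}+C\eta Q^{1/2}
\leq(\sqrt{c+\eps}+C\eta)Q^{1/2}.
\end{align*}
Fix $r$ so close to $1$ that $\rho+\chi^4\psi$ has type $c+2\eps$ near $K$
for all $l$. Then $\ph'$ has type $c+3\eps$ there.

Near $X\cap\ol{\BB(R)}$, regard $\chi^4\psi$ as a function of $x=(s,x')$. It
is the product of $p(s)^4$ and a smooth function of the bounded quantity
$x'/s$, so its derivatives of order at most $4$ are $O(|s|^4)$. By
\eqref{chain}, $|\cB(\chi^4\psi)|\leq\frac12\cB(\eps p(\delta x))$ when $|s|$
is small. By lemma~\ref{lem:type}, $\ph'$ has type $3\eps$ there.

Finally let $l\ra\infty$. Then $|s|\ra r$ smoothly on compact sets off $X$,
so $\ph'$ tends to $\ph+\eps p(\delta y)+\eps p(\delta r(1,y))$ plus a
constant. As $\eps$ was arbitrary, the lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximation of hyperplanes by a given hypersurface}

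The potentials of lemma~\ref{lem:ball} are singular along hyperplanes. In
this section we move $X$ so that it contains these singularities. We use
three known results. Polynomially convex sets are always compact.

\begin{itemize}
\item[(A)] Let $\Theta_t$, $0\leq t\leq1$, be a smooth isotopy of
biholomorphic maps near a compact set $K\subseteq\CC^n$, with $\Theta_0=I$
and each $\Theta_t(K)$ polynomially convex. Then $\Theta_1$ is a uniform
limit of automorphisms of $\CC^n$ near $K$ \cite[theorem 2.1]{fr}.
\item[(B)] Let $K$ and $D$ be polynomially convex, and let $Y$ be a closed
subvariety with $K\cap Y\subseteq D\subseteq Y$. Then $K\cup D$ is
polynomially convex \cite{w1}, \cite[proposition 1]{w2}.
\item[(C)] Let $Z$ be an algebraic subvariety of codimension at least two
which misses a closed ball, and let $L$ be compact. There are automorphisms
$\Psi$, arbitrarily close to $I$ on the ball, with $\Psi(L)\cap Z=\emptyset$
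\cite[section 4.12]{f2}.
\end{itemize}

Recall also that a polynomially convex set has connected complement, that
its relatively open and closed subsets are polynomially convex, and that it
stays polynomially convex when small closed balls about finitely many
exterior points are added. The union of two disjoint closed balls is
polynomially convex.

The first lemma is a variant of \cite[lemma 3.2]{bf}. Let
$K,D_1,\ldots,D_k$ be disjoint compact sets whose union is polynomially
convex. Suppose that $D_j=e_j(Q_j)$, where $0\in Q_j$ and $e_j$ is
biholomorphic near $Q_j$, and that one of the following holds.
\begin{itemize}
\item[(i)] Each $Q_j$ is convex.
\item[(ii)] Each $e_j$ is an automorphism,
$Q_j\subseteq\CC^{n-1}\times\{0\}$, and $Y_j=e_j(\CC^{n-1}\times\{0\})$
misses $K$ and all $D_i$ with $i\neq j$.
\end{itemize}

\begin{lem}\label{lem:move}
Let $e_j'$ be germs of biholomorphic maps at $0$ whose centers $e_j'(0)$ are
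distinct and outside $K$. For small $t>0$, let $\Theta$ be $I$ near $K$ and
$e_j'(te_j^{-1})$ near $D_j$. Then $\Theta$ is a uniform limit of
automorphisms near $K\cup\bigcup D_j$.
\end{lem}

\begin{proof}
Shrink the sets $D_j$ one after another through the sets $e_j(sQ_j)$, with
$s$ decreasing from $1$ to $t$. In case (i), the union stays convex with
respect to the functions holomorphic near the original union, so it stays
polynomially convex by the Oka-Weil theorem. In case (ii), the $j$th set
moves within $Y_j$. For small $t$ this hypersurface misses all the other
sets, including those already shrunk, and (B) applies.

Now join $e_j$ to $e_j'$ by a smooth path of biholomorphic maps $e_j^s$ of a
small ball, with distinct centers outside $K$. By compactness there is
$\delta>0$ such that, for all $s$, the set $K$ and the closed $\delta$-balls
about the centers are disjoint and have polynomially convex union. For small
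$t$, the sets $e_j^s(tQ_j)$ are polynomially convex subsets of these balls.
Apply (A) to the combined isotopy.
\end{proof}

If each $Q_j$ lies in $\CC^{n-1}\times\{0\}$, we can thus send the $D_j$
into the regular part of $X$. The next lemma removes the error of
approximation.

\begin{lem}\label{lem:correct}
Let $C$ be a closed subvariety of $\BB(R')$. Let $\Theta$ be biholomorphic
near a compact set containing $C$, and a uniform limit there of automorphisms
$H_\nu^{-1}$. Then there are holomorphic maps
$\sigma_\nu:\BB(R')\ra\CC^n$, tending to $I$ locally uniformly, with
$\sigma_\nu=H_\nu\circ\Theta$ on $C$.
\end{lem}

\begin{proof}
We have $H_\nu\circ\Theta-I\ra0$ on $C$. The restriction map
$\mathcal O(\BB(R'))\ra\mathcal O(C)$ is onto by Cartan's theorem B, and
hence open.
\end{proof}

Suppose in addition that $\Theta(C)$ is an open subset of $X$. Let
$R<R''<R'$, take $\nu$ large, and restrict $\sigma=\sigma_\nu$ to $\BB(R'')$.
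Then $\sigma^{-1}$ is defined near $\ol{\BB(R)}$, and there $\sigma(C)$ is
open and closed in $H_\nu(X)$. So if $\ph$ is conical along $C$, then
$\ph\circ\sigma^{-1}$ is conical along $H_\nu(X)$. The remaining pieces of
$H_\nu(X)$, over which we have no control, do no harm.

Call a function an \emph{admissible potential} for $X$ if it is conical along
$X$ and has type $c$ for some $c<1$.

\begin{lem}\label{lem:potential}
Let $K\subseteq\BB(R)$ be polynomially convex, and let $\ph$ be an admissible
potential for $X$ near $K$. There are an automorphism $H$ and an admissible
potential $\ph'$ for $H(X)$ near $\ol{\BB(R)}$, with $H$ arbitrarily close to
$I$ on $K\cup(X\cap\ol{\BB(R)})$ and $\ph'\circ H$ arbitrarily close to $\ph$
in $C^\infty(\operatorname{int}K-X)$. Moreover, a biholomorphic map $\sigma$,
arbitrarily close to $I$ on $\BB(R+1)$, takes $X\cap\BB(R+1)$ onto an open
subset of $H(X)$.
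\end{lem}

\begin{proof}
Let $L=\ol{\BB(R+2)}$. The set $K'=K\cup(X\cap L)$ is polynomially convex by
(B). By lemma~\ref{lem:flat} we may assume that $\ph$ is conical near $L$ and
has type $c<1$ on an open set $U\supseteq K'$.

By lemma~\ref{lem:move}, an automorphism close to $I$ on $K'$ can send any
given point outside $K'$ far away. By rescaling and compactness, we obtain
automorphisms $\beta_1,\ldots,\beta_q$ with
$$
\beta_i(K')\subseteq\BB,\qquad
L\cap\bigcap_i\beta_i^{-1}(\ol\BB)\subseteq U .
$$
Put $p_i=p\circ\beta_i$, and take $\eps>0$ small, with $c+5q\eps<1$.

We first cut off $\ph$. Let $\vartheta$ be smooth, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\ph_0=\ph$ and
$$
\ph_i=\vartheta(\eta_ip_i)\,\ph_{i-1},\qquad
Z_i=\{z\in L:1\leq\eta_ip_i(z)\leq2\},
$$
with $\ph_i=0$ outside $\beta_i^{-1}(\BB)$. We choose
$\eta_1,\ldots,\eta_q>0$ successively, so small that $\eta_ip_i<1$ on $K'$
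and
\begin{equation}\label{dominate}
|\cB\ph_i|\leq\tfrac{\eps}{4}\,\cB p_i\quad\text{on }Z_i .
\end{equation}
To see that this is possible, let $z\in Z_i$, put $a=\beta_i(z)$, and use the
chart $\beta_i^{-1}\circ T_a$. In this chart $\cB p_i\geq\cN$ at $0$. By
\eqref{moebius}, the derivatives of $\vartheta(\eta_ip_i)$ of positive order
at $0$ are $O(\eta_i)$. As $\eta_i\ra0$, the set $Z_i$ stays in a compact set
off $X$ and $\|a\|\ra1$. So $\ph_{i-1}$ stays bounded, and its derivatives of
positive order in the chart tend uniformly to $0$. Now \eqref{chain} gives
\eqref{dominate}.

The set $K^*=\{z\in L:\eta_ip_i(z)\leq2\text{ for all }i\}$ is polynomially
convex and contains $K'$. We next construct functions $\rho_1,\ldots,\rho_q$
and finitely many hypersurfaces $Y_j$ with these properties. Each $Y_j$ is
the image of a hyperplane under an automorphism. The sets $D_j=Y_j\cap L$ are
nonempty, pairwise disjoint, and disjoint from $K^*$. Each $\rho_i$ has type
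$1$ on $L-\bigcup D_j$, is conical along the $Y_j$, and is as close as we
wish to $p_i$ near $K^*$.

Suppose that $\rho_1,\ldots,\rho_{i-1}$ have been found, and let $D$ be the
union of the $D_j$ used so far. By (B), $K^*\cup D$ is polynomially convex.
Case (ii) of lemma~\ref{lem:move} gives an automorphism $\tau$, close to $I$
near $K^*$, with $\tau(D)\subseteq\beta_i^{-1}(\BB)$. Choose $r<1$ with
$\beta_i\tau(K^*\cup D)\subseteq\BB(r)$, and take $\rho$ and $Y$ from
lemma~\ref{lem:ball}. By (C) there is an automorphism $\Psi$, close to $I$ on
$\ol{\BB(r)}$, such that $\alpha=\Psi\beta_i\tau$ maps $L$ into the
complement of the singular set of $Y$. We still have
$\alpha(K^*\cup D)\subseteq\BB(r)$. Put $\rho_i=\rho\circ\alpha$, and add to
the list of $Y_j$ those irreducible components of $\alpha^{-1}(Y)$ which meet
$L$. This completes the construction. In particular we may assume that
$\cB\rho_i\geq\frac12\cB p_i$ on $K^*$.

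Now put
$$
\psi=\ph_q+\eps\sum_{i=1}^q\rho_i,\qquad
C=\Bigl(X\cup\bigcup_jY_j\Bigr)\cap\BB(R+2).
$$
Then $\psi$ is conical along $C$. Let $z\in\BB(R+2)-C$. If $z\notin K^*$,
then $\ph_q=0$ near $z$, and $\psi$ has type $q\eps$ at $z$. If $z\in K^*$
lies in no $Z_i$, then $z\in U$ and $\ph_q=\ph$ near $z$, and the type is
$c+q\eps$. Otherwise take the largest $i$ with $z\in Z_i$. Then $\ph_q=\ph_i$
near $z$, and by \eqref{dominate} and lemma~\ref{lem:type} the type is
$5\eps+(q-1)\eps$. So $\psi$ has type $c+5q\eps<1$ everywhere. For small
$\eps$ it is close to $\ph$ on $K$.

Finally, lemma~\ref{lem:move} gives a map $\Theta$ which is $I$ near $K^*$
and takes $C$ onto an open subset of $X$. Take $H$ and $\sigma$ from
lemma~\ref{lem:correct}, and put $\ph'=\psi\circ\sigma^{-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuation of bounded multivalued functions}

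In this section $n=2$, and we prove the analogue of
lemma~\ref{lem:potential} for bounded functions. We approximate a given
function by an algebraic one, make it bounded again by extracting square
roots, and move $X$ over the new branch curves.

Let $U$ be a domain and $x_0\in U-X$. A holomorphic germ $g$ at $x_0$ is
\emph{admissible} for $X$ on $U$ if
\begin{itemize}
\item[(a)] it continues along all paths in $U-X$, with finitely many
branches, all of modulus less than $1$;
\item[(b)] its monodromy group is a $2$-group;
\item[(c)] near each point of $U\cap X$, each branch is a holomorphic
function of $(z,f^{1/m})$, with $m$ a power of $2$.
\end{itemize}
Condition (b) means that $g$ becomes single valued on a finite composition of
unbranched double coverings of $U-X$. Admissibility passes to smaller
domains. Closeness of germs will mean uniform closeness on a fixed small ball
about $x_0$.

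The first lemma is Koebe's square root construction.

\begin{lem}\label{lem:koebe}
For $k\geq3$ and $R>1$ there is a proper map $h:\Delta\ra\Delta(R)$, composed
of a dilation and of Blaschke products of degree two, with $h(0)=0$ and with
critical values in $\mu_k$. It can be chosen so that the inverse branch
$\lambda:\Delta\ra\Delta$ with $\lambda(0)=0$ tends to $I$ on compact sets as
$k\ra\infty$, uniformly in $R$.
\end{lem}

\begin{proof}
Start with $h(\zeta)=R\zeta$. If $h(a)\in\mu_k$ for some $|a|<1-1/k$, replace
$h$ by $h\circ b$, where $b$ is the Blaschke product of degree two with
critical value $a$, $b(0)=0$ and $b'(0)>0$. This multiplies $h'(0)$ by
$2\sqrt{|a|}/(1+|a|)$. The Schwarz lemma for $\lambda$ gives $h'(0)\geq1$ at
each stage, so the process stops. Then $h$ omits $\mu_k$ on $\Delta(1-1/k)$,
and lifts there through $\pi_k$. Hence
$\lambda'(0)\geq(1-1/k)/\pi_k'(0)$, and the right side tends to $1$.
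\end{proof}

In the next two lemmas, $K=K_0\cup K_1$ is a union of two disjoint closed
balls, with $x_0$ in the interior of $K_0$.

\begin{lem}\label{lem:algebraic}
Let $X_0$ be an algebraic curve, and let $g$ be admissible for $X_0$ near
$K_0$. Let $K\subseteq\BB(R_1)$ and $K'=K\cup(X_0\cap\ol{\BB(R_1)})$. Given
$\eps>0$, there is an algebraic curve $Y$, possibly empty, which is disjoint
from $K'$ and has the following property. For every ball containing $K'$,
there is a germ $g'$ within $\eps$ of $g$ which is admissible for $X_0\cup Y$
on that ball, except that {\rm(c)} is not asserted at the singular points of
$X_0\cup Y$ which lie on $Y$.
\end{lem}

\begin{proof}
Let $f_0$ be a reduced polynomial equation for $X_0$ with $|f_0|<1$ on $K$.
For a large power $m$ of $2$, let $V=\{(z,t):t^m=f_0(z)\}$. This surface has
isolated singularities, so it is normal. For a surface $A$ over $\CC^2$,
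write $A_K$ for the part over $K$.

By (c) and the local irreducibility of $V$, the germs of the branches of $g$
form an unbranched covering of $V$ near $V_{K_0}$, also along $t=0$. Since
$V$ is normal, loops can be moved off $t=0$, so the monodromy of this
covering is a $2$-group. Hence $g$ is a branch of a holomorphic function
$\tilde g$, with $|\tilde g|<1$, on a space $W$ obtained from a neighborhood
of $V_K$ by finitely many unbranched double coverings. Over $K_1$ we use
trivial coverings and $\tilde g=0$.

We claim that there is an affine algebraic surface $A$, obtained from $V$ by
finitely many branched double coverings, all unbranched over $K'$, such that
near $A_K$ it is a disjoint union of copies of $W$. By induction, it suffices
to start from a surface $A$ obtained in this way, together with an unbranched
double covering near $A_K$, and to realize copies of this covering
algebraically.

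First we extend the covering over $A_{K'}$. The semialgebraic pair
$(A_{K'},A_K)$ can be triangulated, and its relative cells have dimension at
most two. A nonzero relative $2$-cycle modulo $2$ would give a bounded piece
of a complex curve outside $A_K$ with boundary in $A_K$. This contradicts the
maximum principle, since $K$ is polynomially convex. So
$H^2(A_{K'},A_K;\ZZ/2)=0$, and the covering extends to $A_{K'}$. By (B),
$A_{K'}$ is holomorphically convex in $A$. Thus the covering extends to a
Stein neighborhood of $A_{K'}$, and holomorphic functions can be approximated
near $A_{K'}$ by regular ones.

Write the covering as $\{v\in\cL:v^2=1\}$, where $\cL$ is a line bundle with
transition functions $\pm1$. The bundle $\cL\oplus\cL$ has trivial
determinant. A Stein space of dimension two has the homotopy type of a
$2$-complex, so this bundle is trivial by the Oka-Grauert principle. Hence
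there is a holomorphic $2\times2$ matrix function with eigenvalues $\pm1$,
both of whose eigenbundles are isomorphic to $\cL$. Approximate it near
$A_{K'}$ by a regular matrix function $S$ on $A$ with trace zero. Such
matrices form a space of dimension three, so after adding a small generic
constant we may assume that $S$ vanishes nowhere. On
$$
A'=\{(a,\mu)\in A\times\CC:\mu^2=-\det S(a)\},
$$
the kernel of $S-\mu I$ is then an algebraic line bundle $\cL'$. Near
$A'_{K'}$ the surface $A'$ consists of two sheets, with $\mu$ close to
$\pm1$, and on each of them $\cL'\cong\cL$. The bundle $(\cL')^2$ is a
summand of a trivial algebraic bundle, so its section $1$ can be approximated
near $A'_{K'}$ by a regular section $\omega$. The surface
$\{v\in\cL':v^2=\omega\}$ is affine, and over $K'$ it is two copies of the
given covering. This proves the claim.

Approximate $\tilde g$ near $A_K$ by a regular function $g_1$, with $|g_1|<1$
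on $A_K$, and put $G=tg_1$. Then $G$ vanishes over $X_0$, so $|G|<1$ on
$A_{K'}$. Since $m$ is large, one determination of $t$ is close to $1$ near
$x_0$, and so one branch of $G$ is close to $g$. Fix a large $k$. Let $Y$ be
the image in $\CC^2$ of $\{G^k=1\}$ and of the branch loci of the double
coverings leading from $V$ to $A$. It is an algebraic curve disjoint from
$K'$.

Given a ball, apply lemma~\ref{lem:koebe} with $R$ larger than the supremum
of $|G|$ over it, and put $g'=\lambda\circ G$. This is close to $g$,
independently of the ball. It is a branch of the function $\zeta$ on
$\{(a,\zeta):h(\zeta)=G(a)\}$, which gives (a) and (b). Off $Y$ this space is
unbranched over $V$, which gives (c) along $X_0-Y$. At the regular points of
$X_0\cup Y$ on $Y$, (c) follows from (a), (b) and Riemann's extension
theorem.
\end{proof}

The curve $Y$ may have too much topology to be approximated by pieces of $X$.
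We cut it into disks by sending arcs out of the ball, a method due to Wold
\cite{w2}; compare \cite{bkw}. The following is \cite[lemma 1]{w2} for
half-lines; for lines see \cite{klw}.

\begin{itemize}
\item[(D)] Let $K'\subseteq\CC^2$ be polynomially convex. Let
$\Gamma\subseteq\CC^2-K'$ be a finite disjoint union of smoothly embedded
lines and closed half-lines. Suppose that a linear form $\ell$ tends to
infinity along each end, and that $\CC-(\ol{\Delta(r)}\cup\ell(\Gamma))$ has
no bounded component for large $r$. Then there are automorphisms, arbitrarily
close to $I$ on $K'$, which map $\Gamma$ outside any given ball.
\end{itemize}

\begin{lem}\label{lem:function}
Let $X\subseteq\CC^2$ be a closed curve and $K\subseteq\BB(R)$. Let finitely
many germs $g$ be given, each admissible for $X$ near $K_0$. There are an
automorphism $H$, arbitrarily close to $I$ on $K\cup(X\cap\ol{\BB(R)})$, and
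for each $g$ a germ $g''$ admissible for $H(X)$ near $\ol{\BB(R)}$, with
$g''\circ H$ arbitrarily close to $g$.
\end{lem}

\begin{proof}
Increase $R$ so that $X$ meets $\BB(R)$, and enlarge the two balls of $K$
slightly.

We first replace $X$ by an algebraic curve. Choose a polynomial $f_0$ close
to $f$ on $\BB(R+6)$ which agrees with $f$ to high order at the finitely many
singular points of $X$ in this ball. For large $d$, add to it a small
multiple of $z_1^d+z_2^{d+1}-P$, where $P$ has degree less than $d$ and is
chosen to preserve these jets. Then $X_0=\{f_0=0\}$ has only one place at
infinity.

Write $f_i=\partial f/\partial z_i$. The difference $f_0-f$ lies in the ideal
generated by $f$ and the products $f_if_j$. By theorem B and the open mapping
theorem,
$$
f_0=(1+a)\Bigl(f+\sum a_{ij}f_if_j\Bigr)
$$
near $\ol{\BB(R+5)}$, with $a$ and $a_{ij}$ small. Following Tougeron
\cite{tou}, write
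$f(z+\xi)=f+\sum f_i\xi_i+\sum r_{kl}(z,\xi)\xi_k\xi_l$ and substitute
$\xi_i=\sum_jx_{ij}f_j$. The equations
$$
x_{ij}+\sum_{k,l}r_{kl}(z,\xi)\,x_{ki}x_{lj}=a_{ij}
$$
have a small holomorphic solution by the implicit function theorem. Then
$\tau(z)=z+\xi(z)$ is close to $I$ near $\ol{\BB(R+5)}$, and
$f_0=(1+a)(f\circ\tau)$. The maps $I+s(\tau-I)$, $0\leq s\leq1$, take this
ball biholomorphically to convex sets, so $\tau$ is a limit of automorphisms
by (A). The germs $g\circ\tau$ are admissible for $X_0$ near $K_0$.

Take $R_1>R+5$ so large that $X_0-\ol{\BB(R_1)}$ is a smooth punctured disk.
Apply lemma~\ref{lem:algebraic} to each $g\circ\tau$, and let $Y$ be the
union of the resulting curves. On the normalization of $Y$ choose finitely
many disjoint properly embedded lines which cut it into simply connected
pieces and which avoid the singular points of $X_0\cup Y$. From each singular
point of $X_0\cup Y$ on $Y$, draw a half-line to infinity in $\CC^2-K'$. We
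can make all these arcs disjoint, and arrange that a linear form which is
proper on $Y$ maps their ends onto distinct radial rays. Let $\Gamma$ be
their union. By (D) there is an automorphism $\alpha$, close to $I$ on $K'$,
with $\alpha(\Gamma)\cap\ol{\BB(R+2)}=\emptyset$.

Choose $R'\in(R+1,R+2)$ so that the boundary of
$L=\alpha^{-1}(\ol{\BB(R')})$ meets $X_0\cup Y$ transversely at regular
points. Then $K\subseteq L$, and $(X_0\cup Y)\cap L$ is the disjoint union of
$$
C_0=X_0\cap L\cap\ol{\BB(R_1)}\subseteq\BB(R+3)
$$
and finitely many smooth connected compact curves $D_j$ with real analytic
boundary.

Each $D_j$ is a disk. Indeed, a simple closed curve in $D_j$ bounds a compact
piece of $X_0$ or of the normalization of $Y$, and by the maximum principle
this piece lies in $L$. In the case of $Y$, the piece is a disk because the
curve misses $\Gamma$. In the case of $X_0$, it is a disk unless the curve
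surrounds the puncture. But then it would contain
$X_0\cap\partial\BB(R_1)$, which lies outside $L$.

Hence $D_j=e_j(\ol\Delta\times\{0\})$, with $e_j$ biholomorphic near
$\ol\Delta\times\{0\}$. By (B), $K\cup C_0\cup\bigcup D_j$ is polynomially
convex. Case (i) of lemma~\ref{lem:move} gives a map $\Theta$ which is $I$
near $K\cup C_0$ and sends the $D_j$ into the regular part of $X_0$ in
$\BB(R+4)-\ol{\BB(R+3)}$. So $\tau\Theta\alpha^{-1}$ is a limit of
automorphisms, and it maps $C=\alpha(X_0\cup Y)\cap\BB(R')$ onto an open
subset of $X$.

Take $H$ and $\sigma$ from lemma~\ref{lem:correct} for this map. Then $H$ is
close to $\alpha\tau^{-1}$, and hence to $I$, on $\tau(K\cup C_0)$. This set
contains $X\cap\ol{\BB(R)}$ and the original $K$. Take $g'$ from
lemma~\ref{lem:algebraic} for a ball containing $K'\cup L$. The exceptional
points in that lemma lie on $\Gamma$, hence outside $L$. So
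$g''=g'\circ\alpha^{-1}\circ\sigma^{-1}$ is as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem}

Recall that the Carath\'eodory-Reiffen length of a tangent vector $v$ to a
complex manifold is the supremum of $|dg(v)|$ over holomorphic functions $g$
with $|g|\leq1$. We call this metric complete if every divergent path has
infinite length.

\begin{theo}\label{thm:main}
Let $X$ be a nonempty closed subvariety of $\CC^n$, $n\geq2$, of pure
codimension one, and let $E$ be a compact convex set disjoint from $X$. There
are a domain $\Omega$ with $X\subseteq\Omega\subseteq\CC^n-E$ and a
biholomorphic map $\Phi:\Omega\ra\CC^n$ with the following properties.
\begin{itemize}
\item[(I)] $\CC^n-\Phi(X)$ has a complete K\"ahler metric with negative
holomorphic bisectional curvature and with holomorphic sectional curvature at
most $-1$.
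\item[(II)] If $n=2$, then $\CC^2-\Phi(X)$ has a Galois covering on which
bounded holomorphic functions separate points, and on which the
Carath\'eodory-Reiffen metric is nondegenerate and complete.
\end{itemize}
\end{theo}

\begin{remark}\label{rem}
By the Ahlfors-Schwarz lemma, {\rm(I)} implies that $\CC^n-\Phi(X)$ is
complete Kobayashi hyperbolic. The covering in {\rm(II)} must be infinite,
since on a finite covering the symmetric functions of the branches of a
bounded function extend to bounded entire functions.
\end{remark}

\begin{proof}[Proof of theorem~\ref{thm:main}]
After a translation, $0\notin X$ and $E$ lies in a closed ball disjoint from
$\ol\BB$. We construct automorphisms $\Phi_m$ and radii $R_m$, with
$\Phi_1=I$, $R_1=1$ and $R_{m+1}\geq R_m+1$. Put
$$
\Omega_m=\Phi_m^{-1}(\BB(R_m)),\qquad M_m=\Omega_m-X .
$$
When $n=2$, let $\cA_m$ be the set of germs at $0$ which are admissible for
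$X$ near $\ol{\Omega_m}$. We give it the uniform distance on a fixed small
closed ball about $0$ in $M_1$. Its closure $\ol{\cA_m}$ is compact by
Montel's theorem.

Along with $\Phi_m$ we construct admissible potentials $\ph_m$ for $X$ near
$\ol{\Omega_m}$, increasing compact neighborhoods $L_m\subseteq M_m$ of $0$
with $L_{m+1}\supseteq\ol{\Omega_m}\cap\{|f|\geq1/m\}$, and numbers
$\eps_m>0$ with $\eps_1\leq1/4$ and $\eps_{m+1}\leq\eps_m/2$. They will
satisfy the following conditions.

\begin{itemize}
\item[$(1_m)$] $\Phi_m(E)$ lies in a closed ball disjoint from
$\ol{\BB(R_m)}$.
\item[$(2_m)$] $X\cap\{\|z\|\leq m-1\}\subseteq\Omega_m$.
\item[$(3_m)$] On $L_m$, $\cB\ph_m$ is at least a positive multiple of $\cN$.
Every path in $L_m$ from $0$ to $\partial L_m$ has length at least $m$ for
the Levi form of $\ph_m$.
\item[$(4_m)$] $\|\Phi_{m+1}\circ\Phi_m^{-1}-I\|<\eps_m$ on
$\ol{\BB(R_m)}$.
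\item[$(5_m)$] $\|\ph_{m+1}-\ph_m\|_{C^{m+4}(L_m)}<\eps_m$.
\item[$(6_m)$] If $n=2$, each element of $\cA_m$ is within $\eps_m$ of an
element of $\cA_{m+1}$.
\end{itemize}

We first explain how to obtain $(3_m)$ by a small change of a given
admissible potential near $\ol{\Omega_m}$; for $m=1$ the given potential is
zero. Take $A>\sup_{\Omega_m}|f|$, $r<1$, and a power $l$ of $2$, and put
$$
\rho_m=p(r\Phi_m/R_m)+p\bigl(r(f/A)^{1/l}\bigr)-p(r).
$$
This is conical and has type $1$, and $\cB\rho_m$ is at least a positive
multiple of $\cN$. Let $r\ra1$, with $l$ large depending on $r$. Then
$\rho_m$ stays bounded in $C^{m+3}(L_{m-1})$, while the distance from $0$ to
$\partial\Omega_m\cup X$ for its Levi form tends to infinity. So we add
$\delta\rho_m$ to the given potential, choosing first $\delta\in(0,1)$ small,
then $r$ and $l$, and then $L_m$ large. This gives $(3_m)$, and the bound on
lengths holds for $\rho_m$ too.

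\medskip
Next we choose $\eps_m$. By \eqref{chain} and $(3_m)$, we can take it so
small that
\begin{equation}\label{stable}
\|\ph-\ph_m\|_{C^4(L_m)}\leq2\eps_m
\quad\text{implies}\quad
\cB\ph\geq\tfrac12\cB\ph_m\text{ on }L_m .
\end{equation}

When $n=2$ there is a second requirement. Let $\widehat M_m$ be the covering
of $M_m$ in which two paths from $0$ define the same point if they have the
same end point and give the same continuation of every $g\in\cA_m$. The
elements of $\ol{\cA_m}$ are holomorphic functions on $\widehat M_m$, bounded
by $1$. By Vitali's theorem, our distance defines on this compact family the
topology of locally uniform convergence on $\widehat M_m$.

The set $\cA_m$ contains small multiples of the coordinates. Together with
$g$, it contains a small multiple of $f^{|\alpha|}\partial^\alpha g$ for each
multi-index $\alpha$. Hence it separates the points of $\widehat M_m$ and
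gives local coordinates. It also contains the functions
$\ell\circ T_a(r\Phi_m/R_m)$, for linear forms $\ell$ of norm one, and
$T_a(r(f/A)^{1/l})$. So $\sup_{g\in\cA_m}|dg|^2$ is at least half the Levi
form of $\rho_m$.

Let $\widehat L_m\subseteq\widehat M_m$ be a compact set which projects onto
$L_m$ and contains the points defined by all paths in $L_m$ of Euclidean
length at most $m$. Finitely many elements of $\cA_m$ embed a neighborhood of
$\widehat L_m$. We can therefore take $\eps_m$ so small that the following
holds.
\begin{itemize}
\item[$(*)$] If $\mathcal F\subseteq\ol{\cA_m}$ comes within $2\eps_m$ of
every element of $\cA_m$, then $\mathcal F$ separates the points of
$\widehat L_m$, and on $\widehat L_m$ the quantity
$\sup_{g\in\mathcal F}|dg|^2$ is at least a quarter of the Levi form of
$\rho_m$.
\end{itemize}

\medskip
We now pass from $m$ to $m+1$. If $n=2$, choose a finite subset of $\cA_m$
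which is $\eps_m/2$-dense. Transfer these germs and $\ph_m$ by $\Phi_m$. They
are admissible for $\Phi_m(X)$ near a closed ball $K_0$ slightly larger than
$\ol{\BB(R_m)}$. Choose $R_{m+1}$ so that $\BB(R_{m+1}-1)$ contains $K_0$ and
$\Phi_m(X\cap\ol{\BB(m)})$, and choose a closed ball $K_1$ disjoint from
$\ol{\BB(R_{m+1})}$. By $(1_m)$ and (B), the sets
$$
K_0\cup\bigl(\Phi_m(X)\cap\ol{\BB(R_{m+1})}\bigr)
\qquad\text{and}\qquad\Phi_m(E)
$$
are disjoint and have polynomially convex union. Case (i) of
lemma~\ref{lem:move} gives an automorphism $H_1$ which is close to $I$ near
the first set and maps the second into the interior of $K_1$. Transfer the
hypersurface, the germs and the potential by $H_1$. Let $K=K_0\cup K_1$, take
$R>R_{m+1}$ with $K\subseteq\BB(R)$, and define the potential to be zero near
$K_1$.

If $n=2$, lemma~\ref{lem:function} gives an automorphism $H_2$ and new germs,
admissible near $\ol{\BB(R)}$. If $n>2$, let $H_2=I$. Transfer the
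hypersurface and the potential by $H_2$. Lemma~\ref{lem:potential} then gives
an automorphism $H_3$, a new potential, and a map $\sigma$. The new germs,
composed with $\sigma^{-1}$, are admissible for the final hypersurface near
$\ol{\BB(R)}$.

Put $\Phi_{m+1}=H_3H_2H_1\Phi_m$, and pull back the potential and the germs
by $\Phi_{m+1}$. Modify the potential as above to obtain $(3_{m+1})$. If all
the approximations are close enough, then $(1_{m+1})$, $(2_{m+1})$, $(4_m)$,
$(5_m)$ and $(6_m)$ hold. This completes the induction.

\medskip
By $(4_m)$, the domains $\Omega_m$ increase, and $\Phi_m$ converges on
$\Omega=\bigcup\Omega_m$ to a biholomorphic map $\Phi$ onto $\CC^n$; see
\cite[section 4]{bf} or \cite[proposition 5.1]{f1}. By $(1_m)$ and $(2_m)$ we
have $X\subseteq\Omega\subseteq\CC^n-E$. It remains to prove (I) and (II) for
$M=\Omega-X$, which is exhausted by the sets $L_m$.

By $(5_m)$, the potentials converge in $C^\infty(M)$ to a function $\ph$, and
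$\ph$ has type $1$. By \eqref{stable}, $\cB\ph\geq\frac12\cB\ph_m$ on $L_m$
for every $m$. So by $(3_m)$ the Levi form of $\ph$ is a K\"ahler metric, and
by \eqref{curv} its bisectional curvature is negative. Its holomorphic
sectional curvature is at most $-1$. A path from $0$ which leaves $L_m$ has
length at least $m/\sqrt2$, so the metric is complete. This proves (I).

Now let $n=2$. The sets $\cA_m$ decrease. Put $\cA=\bigcap\ol{\cA_m}$. The
elements of $\cA$ continue along all paths in $M$, with modulus at most $1$,
and $\cA$ is invariant under continuation along loops. Hence $\cA$ defines a
Galois covering $\widehat M$ of $M$, in the same way as $\cA_m$ defined
$\widehat M_m$. By $(6_m),(6_{m+1}),\ldots$, each element of $\cA_m$ is
within $2\eps_m$ of $\cA$. So $(*)$ applies to $\mathcal F=\cA$ for every
$m$.

Suppose that two smooth paths from $0$ give the same end value for every
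$g\in\cA$. For large $m$ they define points of $\widehat L_m$, and these
points coincide by $(*)$. So the paths have the same end point and give the
same continuation of every element of $\ol{\cA_m}\supseteq\cA$. Thus $\cA$
separates the points of $\widehat M$.

Finally, the Carath\'eodory-Reiffen metric of $\widehat M$ is invariant under
the covering group, so it descends to $M$. By $(*)$ it is bounded below by a
positive multiple of the Euclidean metric on each $L_m$, and a path from $0$
which leaves $L_m$ has length at least $m/2$. So a path of finite length
converges in $M$, and its lifts converge in $\widehat M$. This proves (II).
\end{proof}

Theorems~\ref{thm:curv} and~\ref{thm:cara} are the case in which $X$ is a
hyperplane. The condition in theorem~\ref{thm:iff} is sufficient by
remark~\ref{rem}. It is necessary because $\CC^n$ is not hyperbolic, and
because a complete hyperbolic domain is pseudoconvex, which by Hartogs'
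theorem excludes components of $X$ of codimension at least two.

Two questions remain open here. Our proof of (II) uses in several places that
$X$ is a curve, and we do not know whether (II) holds for $n\geq3$. Nor do we
know whether the bisectional curvature in (I) can be bounded above by a
negative constant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
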